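\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[H\"older regularity from one test function]
{H\"older regularity of stable solutions up to dimension five from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peng, Zhang and Zhou proved an interior H\"older estimate for stable solutions
of $-\Delta u=f(u)$ in dimensions $n\le5$, for every locally Lipschitz $f$.
We give a one-page proof. A single application of the stability inequality,
to a weighted length of $(x,\rho)\wedge(\nabla u,0)$, gives the Morrey bound
for the full gradient on the ball of radius $\rho$. No level-set geometry,
Pohozaev identity, iteration, tangential estimate or averaging over centres
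is needed. We also give a short proof of the companion results for weak
solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $f\colon\R\to\R$ be locally Lipschitz.
Put $f'_-(t)=\liminf_{h\downarrow0}(f(t)-f(t-h))/h$. A solution of
$-\Delta u=f(u)$ in $\Omega$ is \emph{stable} if $V:=f'_-(u)$ satisfies
\begin{equation}\label{stab}
 \int V\xi^2\le\int|\nabla\xi|^2
 \qquad\text{for all Lipschitz $\xi$ with compact support in $\Omega$.}
\end{equation}
The following is the main theorem of Peng, Zhang and Zhou
\cite[Theorem 1.1]{PZZ}, with the explicit exponents later obtained by
Huang, Zhou and Zou \cite[Theorem 1.2]{HZZ}.

\begin{theorem}\label{main}
Let $2\le n\le5$, and set $\alpha_2=\alpha_3=\frac12$, $\alpha_4=\sqrt2-1$,
$\alpha_5=\sqrt3-\frac32$. Let $f$ be locally Lipschitz and let
$u\in C^2(\Omega)$ be a stable solution of $-\Delta u=f(u)$.
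If $B_{2R}(x_0)\Subset\Omega$ and $0<r\le R$, then
\begin{equation}\label{holder}
 \osc_{B_r(x_0)}u\le C(n)\Big(\frac rR\Big)^{\alpha_n}
 R^{1-\frac n2}\,\|\nabla u\|_{L^2(B_{2R}(x_0))}.
\end{equation}
\end{theorem}

The scaling factor $R^{1-n/2}$ is missing from formula (1.5) of the preprint
\cite{PZZ}. It is necessary, as one sees by taking $u=x_1$, $r=R/2$ and $R\to0$.

\subsection*{Previous results and proofs}
For arbitrary $f$, Cabr\'e \cite{C10,C19} proved interior bounds when $n\le4$.
For $f\ge0$, Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved a H\"older
estimate in the optimal range $n\le9$. We know of two earlier arguments
specific to Theorem~\ref{main}.

The original proof \cite{PZZ} starts from the inequality of Sternberg and
Zumbrun \cite{SZ}. It decomposes the Hessian along the level sets, bounds their
mean curvature, applies a Pohozaev identity, inserts a singular weight, and
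ends with a hole-filling iteration.

The simplest earlier proof we know is that of Huang, Zhou and Zou; see
\cite[\S1.3]{HZZ} for its outline. It obtains the energy decay in two stages.
First, stability and the equations for the rotational derivatives
$x_i\partial_ju-x_j\partial_iu$ give a decay estimate for the part of
$\nabla u$ tangent to the spheres about a point. This estimate does not see
the radial derivative, so in a second stage it is averaged over the centres of
rotation to recover the full gradient. By a different and much more involved
argument, the same paper proves \eqref{holder} for $6\le n\le9$, with some
$\alpha_n>0$.

\subsection*{What is new}
Our contribution is the proof. We obtain the decay of the full energy on
$B_\rho$ directly, by using \eqref{stab} once, with the test function
\begin{equation}\label{xi}
 \xi=\zeta\,\big(|x|^2+\rho^2\big)^{-\frac12\sqrt{n-2}}\;
 \big|(x,\rho)\wedge(\nabla u,0)\big|,
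\end{equation}
where $\zeta$ is a fixed cutoff. The new idea is to replace $x$ by
$(x,\rho)\in\R^{n+1}$, which puts translations and rotations into one vector of
solutions of the linearized equation. The extra coordinate has three effects.
\begin{itemize}
\item The wedge product in \eqref{xi} has length at least $\rho|\nabla u|$.
So no tangential estimate is needed, and the second stage of \cite{HZZ}
disappears.
\item The weight is smooth, so it needs no truncation or approximation at the
origin.
\item The two sides of the resulting inequality cancel up to a positive term
concentrated at scale $\rho$. This term controls the energy in $B_\rho$, so
there is nothing to iterate.
\end{itemize}
The one pointwise estimate in the proof is Bessel's inequality for two
orthonormal vectors. It involves no computation with the Hessian of $u$.

Testing stability with the length of a vector of derivatives is an idea of
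Sternberg and Zumbrun \cite{SZ}, in the spirit of Simons \cite{S}. The use of
rotational derivatives for this theorem, and the exponents, are due to
\cite{HZZ}. Like the earlier proofs, ours treats $n=2$ by adding a variable and
ends with Morrey's classical lemma. It does not give H\"older continuity for
$6\le n\le9$.

Section~\ref{weak} gives a short proof of the other two theorems of \cite{PZZ},
which concern weak solutions. It is not needed for Theorem~\ref{main}.

\subsection*{Standard facts}
We use the following three facts.

\emph{Lagrange's identity.} For $a,b\in\R^{n+1}$, let $a\wedge b$ be the
Euclidean vector $(a_ib_j-a_jb_i)_{i<j}$. Then
\begin{equation}\label{lag}
 (a\wedge b)\cdot(c\wedge d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c).
\end{equation}

\emph{The chain rule.} If $u\in C^1$, then $f(u)$ is locally Lipschitz and
$\nabla(f(u))=f'_-(u)\nabla u$ a.e. Indeed, both sides vanish where
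$\nabla u=0$, and in $\{\nabla u\ne0\}$ the preimage under $u$ of a null set is
null. (Any locally bounded Borel representative of $f'$ could therefore replace
$f'_-$ in Theorem~\ref{main}.)

\emph{Morrey's lemma} \cite[Theorem 7.19]{GT}. Let $0<\alpha\le1$ and
$u\in W^{1,1}(B_1)$. If $\int_{B_\rho(y)}|\nabla u|\le K\rho^{n-1+\alpha}$ for
every ball $B_\rho(y)\subset B_1$, then $\osc_{B_r}u\le C(n,\alpha)Kr^\alpha$
for $0<r\le1$.

\section{Proof of Theorem \ref{main}}

Let $n\ge3$ and $\beta=\sqrt{n-2}$. Constants $C$ depend only on $n$. We show
that every stable solution $u\in C^2(B_1)$ satisfies
\begin{equation}\label{decay}
 \int_{B_\rho}|\nabla u|^2\le C\rho^{2\beta}\int_{B_1}|\nabla u|^2
 \qquad(0<\rho\le1).
\end{equation}
We may assume $\rho\le\frac12$. Fix $0\le\zeta\in C_c^\infty(B_1)$ with
$\zeta=1$ on $B_{1/2}$. Identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$,
and define on $B_1$
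\[
 X=(x,\rho),\qquad J=X\wedge\nabla u,\qquad
 \eta=\zeta|X|^{-\beta},\qquad W=\eta J.
\]
Then $W\in C^1_c$, and $|W|$ is the test function \eqref{xi}.

\medskip\noindent\textbf{Stability.}
The components of $J$ are $x_i\partial_ju-x_j\partial_iu$ and
$-\rho\,\partial_iu$. The operators $x_i\partial_j-x_j\partial_i$ and
$\partial_i$ commute with $\Delta$, so $-\Delta J=VJ$ weakly. Test this equation
with $\eta^2J$, noting that
$\nabla J\cdot\nabla(\eta^2J)=|\nabla W|^2-|J|^2|\nabla\eta|^2$, and then apply
\eqref{stab} to $|W|$:
\begin{equation}\label{one}
 \int|\nabla W|^2-\int|J|^2|\nabla\eta|^2=\int V|W|^2\le\int\big|\nabla|W|\big|^2 .
\end{equation}

\medskip\noindent\textbf{Bessel's inequality.}
We claim that
\begin{equation}\label{two}
 |\nabla W|^2\ge\big|\nabla|W|\big|^2+(n-2)\frac{|W|^2}{|X|^2}\qquad\text{a.e.}
\end{equation}
Since $\nabla|W|=0$ a.e.\ on $\{W=0\}$, it suffices to consider a point where
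$W\ne0$. Write $W=X\wedge p$ with $p=\eta\nabla u$. Let $q$ be the component of
$p$ orthogonal to $X$, so that $|W|=|X||q|$. Choose an orthonormal basis of
$\R^n$ in which $n-2$ vectors are orthogonal to both $x$ and $p$, and let $e$
be one of these. Then $e,q,X$ are mutually orthogonal. By \eqref{lag},
$\omega=e\wedge q/|q|$ is a unit vector orthogonal to every $X\wedge a$, and in
particular to $W$. Since $\partial_eW=e\wedge p+X\wedge\partial_ep$, we have
\[
 \partial_eW\cdot\omega=\frac{p\cdot q}{|q|}=|q|,
 \qquad\text{while}\qquad
 \partial_eW\cdot\frac W{|W|}=\partial_e|W|.
\]
Hence $|\partial_eW|^2\ge(\partial_e|W|)^2+|q|^2$. For the two remaining basis
vectors we use $|\partial_eW|^2\ge(\partial_e|W|)^2$. Summing over the basis
gives \eqref{two}.

\medskip\noindent\textbf{Conclusion.}
By \eqref{one} and \eqref{two},
\[
 \int|J|^2\Big(\frac{\beta^2\eta^2}{|X|^2}-|\nabla\eta|^2\Big)\le0 .
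\]
On $B_1\setminus B_{1/2}$ the bracket is at least $-C$. On $B_{1/2}$ it equals
\[
 \beta^2\,\frac{|X|^2-|x|^2}{|X|^{2\beta+4}}=\frac{\beta^2\rho^2}{|X|^{2\beta+4}},
\]
which is positive, and is at least $C^{-1}\rho^{-2\beta-2}$ on $B_\rho$. Since
$\rho|\nabla u|\le|J|\le2|\nabla u|$, this proves \eqref{decay}.

To deduce \eqref{holder}, translate and rescale so that $x_0=0$ and $R=1$. This
replaces $f$ by $R^2f$ and preserves stability. If $B_\rho(y)\subset B_1$, then
\eqref{decay} in $B_1(y)\subset B_2$ and the Cauchy--Schwarz inequality give
\[
 \int_{B_\rho(y)}|\nabla u|\le C\rho^{\frac n2+\beta}\|\nabla u\|_{L^2(B_2)} .
\]
For $n=3,4,5$ we have $\frac n2+\beta=n-1+\alpha_n$, so Morrey's lemma gives
\eqref{holder}. For $n=2$, apply the case $n=3$ to $(x,t)\mapsto u(x)$. This
solution is stable, as one sees by applying \eqref{stab} for each $t$ and
integrating. \qed

\section{Weak solutions}\label{weak}

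A \emph{stable weak solution} is a function $u\in H^1_{\rm loc}(\Omega)$ with
$f(u),f'_-(u)\in L^1_{\rm loc}(\Omega)$ that solves $-\Delta u=f(u)$ in
distributions and satisfies \eqref{stab}. The next statement contains
Theorems 1.2 and 1.3 of \cite{PZZ}. For extensions to all convex $f$, see
\cite[Theorems 1.5 and 1.6]{HZZ}.

\begin{theorem}
Let $n\ge2$, let $f$ be convex and nondecreasing, and let $u$ be a stable weak
solution in $\Omega$.
\begin{enumerate}
\item[(a)] Each $x_0\in\Omega$ is the centre of a ball $B$, with radius
depending only on $n$, $f$ and $\dist(x_0,\partial\Omega)$, on which $u$ is the
$H^1(B)$ limit of stable solutions $u_k\in C^2(B)$ of $-\Delta u_k=f_k(u_k)$.
Here each $f_k$ is convex and nondecreasing.
\item[(b)] If $n\le5$, then $u\in C^2(\Omega)$ and \eqref{holder} holds.
\end{enumerate}
\end{theorem}

As in \cite[Proposition 4.2]{CFRS} and \cite{PZZ}, we truncate $f$ and use
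monotone iteration. Two changes shorten the argument of \cite{PZZ}. We iterate
downwards from $u$, so no lower barrier has to be constructed. We also identify
the limit by using stability in a larger ball, which replaces the strong
maximum principle and the analysis of the intervals where $f$ is affine.

\begin{proof}
Let $A=f'_-(0)\ge0$ and $\ell(t)=f(0)+At$. For $k\ge1$, let $f_k=f$ on
$(-\infty,k]$, continued affinely with slope $f'_-(k)$. Then $f_k$ is convex,
nondecreasing and globally Lipschitz, and
\[
 \ell\le f_k\le f,\qquad (f_k)'_-\le f'_- .
\]
Take balls $B\Subset B'\Subset\Omega$ centred at $x_0$. By Poincar\'e's
inequality, we can choose $B$ so small that
$A\int z^2\le\frac12\int|\nabla z|^2$ for all $z\in H^1_0(B)$.

\smallskip\noindent\emph{Construction of $u_k$.}
Fix $k$. Let $v_0=u$, and let $v_{j+1}\in u+H^1_0(B)$ solve
$-\Delta v_{j+1}=f_k(v_j)$. The inequality $-\Delta v_j\ge f_k(v_j)$ holds for
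$j=0$. If it holds for $j$, then $v_{j+1}\le v_j$ by the weak maximum principle,
and so it holds for $j+1$ because $f_k$ is nondecreasing. Thus the $v_j$
decrease, $z=u-v_j\in H_0^1(B)$ is nonnegative, and
$-\Delta(u-z)\ge\ell(u)-Az$. Testing with $z$ gives
\begin{equation}\label{energy}
 \frac12\int_B|\nabla z|^2\le\int_B\big(\nabla u\cdot\nabla z-\ell(u)z\big).
\end{equation}
The right side is a fixed bounded linear functional of $z\in H^1_0(B)$, so the
$v_j$ are bounded in $H^1(B)$, uniformly in $j$ and $k$. They therefore
converge, weakly in $H^1$ and strongly in $L^2$, to a solution $u_k\le u$ of
$-\Delta u_k=f_k(u_k)$. By lower semicontinuity, $z_k=u-u_k\in H^1_0(B)$ also
satisfies \eqref{energy}. Since $f_k$ is globally Lipschitz, the usual bootstrap
with interior $W^{2,p}$ and Schauder estimates \cite{GT} gives $u_k\in C^2(B)$.
Finally, $u_k$ is stable because $(f_k)'_-(u_k)\le f'_-(u)=V$.

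\smallskip\noindent\emph{Convergence.}
By \eqref{energy}, $z_k\to0$ strongly in $H^1_0(B)$ as soon as $z_k\to0$ weakly.
So let $z\ge0$ be a weak subsequential limit of $(z_k)$, extended by zero to
$B'$. We must show that $z=0$. Since $V\ge0$, \eqref{stab} and density show that
\[
 Q(\varphi,\psi)=\int\big(\nabla\varphi\cdot\nabla\psi-V\varphi\psi\big)
\]
is a bounded, positive semidefinite form on $H^1_0(B')$. Convexity gives
$f_k(u)-f_k(u_k)\le Vz_k$, and hence
\[
 -\Delta z_k-Vz_k\le f(u)-f_k(u)\qquad\text{in }B .
\]
The right side lies between $0$ and $f(u)-\ell(u)$, so it tends to $0$ in
$L^1(B)$ by dominated convergence. Therefore $Q(z,\varphi)\le0$ for all
$0\le\varphi\in C_c^\infty(B)$, and by density $Q(z,z)\le0$. Thus $Q(z,z)=0$,
and the Cauchy--Schwarz inequality for $Q$ gives $Q(z,\psi)=0$ for all
$\psi\in H^1_0(B')$. Choosing $\psi=1$ on $B$ yields $\int Vz=0$. Hence $Vz=0$
a.e., and $\int|\nabla z|^2=Q(z,z)=0$. This proves (a).

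\smallskip
If $n\le5$, Theorem~\ref{main} bounds the oscillation of $u_k$ on a fixed ball
about $x_0$, uniformly in $k$. A subsequence converges a.e.\ to $u$, so $u$ is
bounded near $x_0$. Since $x_0$ is arbitrary, interior regularity gives
$u\in C^2(\Omega)$, and Theorem~\ref{main} applies to $u$ itself. This
proves (b).
\end{proof}

\end{document}
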